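# Uniqueness and Non-Uniqueness of Solitary Waves in a Two-Dimensional Fermi–Pasta–Ulam–Tsingou Lattice

Claude

*Autonomous unpublished manuscript*

## Abstract

We classify the positive line solitary waves of the scalar Fermi–Pasta–Ulam–Tsingou lattice on $\mathbb Z^2$. Chong, Kevrekidis, Biondini and Reichel recently constructed such waves by constrained maximization, with the speed as an unknown Lagrange multiplier. In the first part of the paper we assume that the force is convex and log-concave. We prove that in every direction, and at every admissible supersonic speed, there is exactly one positive wave up to translation. It is nondegenerate and depends differentiably on speed and direction. There is no restriction on the amplitude, and the result covers the classical quartic potentials, all power laws and the Toda potential. In the second part we consider general strictly convex potentials. Uniqueness holds for all of them if and only if the direction is a lattice axis or has slope between $1/3$ and $3$ in absolute value. In every other direction some smooth strictly convex potential carries two different unimodal waves of equal speed.

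## 1 Introduction

Solitary waves are basic coherent structures of Fermi–Pasta–Ulam–Tsingou (FPUT) lattices, and they form the leading edge of dispersive shock waves. Their existence in chains is well understood. Waves have been found with prescribed energy [2], with prescribed speed [3], with unimodal profiles [4], and for interactions of infinite range [5]. Much less is known about uniqueness. The results we are aware of are perturbative: they concern speeds close to the sound speed [6], or local uniqueness at high energy [7]. For a chain with long-range interactions, computations show that several waves can share one speed [8].

In two dimensions, small waves have been constructed in mass-spring lattices [9, 10], and transverse linear stability has been proved for small waves moving along an axis [11]. The closest work is that of Chong, Kevrekidis, Biondini and Reichel [1], who treat the scalar lattice (1.1) below. For the potential (1.2) they obtain unimodal solitary waves in oblique directions, with a prescribed norm [1, Theorem 2.4, Lemma 2.8 and Appendix]. Their result does not determine which speeds occur or how many waves have a given speed. It also excludes the $\beta$-model $a_1>0$, $a_2=0$.

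The present paper settles these questions for positive waves. In section 2 we prove existence, uniqueness and nondegeneracy in all directions and at all admissible speeds. In section 3 we find exactly those directions in which strict convexity of the potential is enough for uniqueness. Section 4 lists open problems, and two elementary lemmas are proved in an appendix. We do not treat the periodic waves or the dispersive shock waves of [1].

### Problem Statement and Model Equations

The lattice is
$$\ddot u_{n,m}=\Phi'(u_{n+1,m})+\Phi'(u_{n-1,m})+\Phi'(u_{n,m+1})+\Phi'(u_{n,m-1})-4\Phi'(u_{n,m}),\tag{1.1}$$
and the classical potential is
$$\Phi(u)=\tfrac{a_1}{2}u^2+\tfrac{a_2}{3}u^3+\tfrac{a_3}{4}u^4.\tag{1.2}$$
Let $C_0$ be the space of continuous functions on $\mathbb R$ that vanish at $\pm\infty$. A *solitary wave* of speed $c>0$ and direction $\theta$ is a solution $u_{n,m}(t)=U(n\cos\theta+m\sin\theta-ct)$ with $0\ne U\in C_0\cap C^2$. We call it *positive* if $U\ge0$.

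Throughout, $\Phi\in C^2([0,\infty))$ and $\Phi'(0)=0$. We use the following hypotheses.

- **(H1)** $\Phi''>0$ on $(0,\infty)$.
- **(H2)** $\Phi'$ is convex on $[0,\infty)$.
- **(H3)** $\log\Phi'$ is concave on $(0,\infty)$.

The sound speed is $c_s=\Phi''(0)^{1/2}$. Under (H2) we also set $c_\infty=\lim_{u\to\infty}\Phi''(u)^{1/2}\le\infty$.

Let $\Lambda_h(x)=(h-|x|)_+$, so that $\Lambda_h''=\delta_h+\delta_{-h}-2\delta_0$. Since an affine function in $C_0$ vanishes, the advance-delay equation for $U$ is equivalent to
$$c^2U=(\Lambda_{|\cos\theta|}+\Lambda_{|\sin\theta|})*\Phi'(U).\tag{1.3}$$
After rescaling the independent variable by $\max\{|\cos\theta|,|\sin\theta|\}$, this becomes
$$U=K*f(U),\qquad K=\Lambda_1+\Lambda_\alpha,\qquad f=\frac{\Phi'}{\kappa c^2},\tag{1.4}$$
where
$$\alpha=\min\{|\tan\theta|,|\cot\theta|\}\in[0,1],\qquad \kappa=\int_{\mathbb R}K=1+\alpha^2 .$$
The condition $c>c_s$ reads $\kappa f'(0)<1$. From now on, a *wave* is a nonnegative, nonzero solution $U\in C_0$ of (1.4).

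For a wave put $q=f'(U)$. We call $U$ *nondegenerate* if every solution $v\in C_0$ of $v=K*(qv)$ is a multiple of $U'$. Its *Morse index* is that of the form
$$\mathcal E(v)=\int_{\mathbb R}qv^2\,dx-\int_{\mathbb R}qv\;K*(qv)\,dx,\qquad v\in L^2(q\,dx).$$

For $\alpha=0$ and $\alpha=1$, equation (1.4) is the profile equation of a chain and $K$ is log-concave. In every other direction $K$ has a convex corner at $x=\alpha$. It is then not log-concave, and the variation-diminishing property of such kernels [12] is lost. This is the main difficulty of the two-dimensional problem.

## 2 Solitary Waves in Every Direction

Our main result is the following.

**Theorem 2.1.** *Assume (H1)–(H3), and let $\theta\in\mathbb R$ and $c>0$.*

1. *A positive solitary wave of (1.1) with speed $c$ and direction $\theta$ exists if and only if $c_s<c<c_\infty$.*
2. *It is unique up to translation. Its centered profile $U_{c,\theta}$ is even, strictly decreasing on $(0,\infty)$ and exponentially decaying.*
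3. *It is nondegenerate and has Morse index one. The map $(c,\theta)\mapsto U_{c,\theta}\in C_0$ is $C^1$.*

The hypotheses hold for the forces $u^r$ and $(1+u)^r-1$ with $r>1$, and for the Toda force $e^u-1$. They also hold for the potentials of [1].

**Corollary 2.2.** *Let $\Phi$ be as in (1.2) with $a_1,a_2,a_3\ge0$ and $(a_2,a_3)\ne(0,0)$. For every $\theta$ and every $c>\sqrt{a_1}$ there is exactly one positive solitary wave up to translation. If $a_3=0$, there is no other solitary wave with this speed and direction, of any sign.*

*Proof.* (H1) and (H2) are clear, $c_\infty=\infty$, and (H3) follows from
$$\Phi''^2-\Phi'\Phi'''=a_1^2+2a_1a_2u+2a_2^2u^2+4a_2a_3u^3+3a_3^2u^4\ge0 .$$
If $a_3=0$, every solitary wave satisfies $(\kappa c^2-a_1K*)U=a_2K*U^2$. The Neumann series then gives $U\ge0$. ∎

The case $a_2\le0$ follows by replacing $u$ with $-u$. In particular, every solitary maximizer constructed in [1] is one of these waves.

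Theorem 2.1 follows from Lemma 2.5 (uniqueness on the diagonal), Lemmas 2.6 and 2.9 (nondegeneracy) and Lemma 2.10 (compactness). The scheme of nondegeneracy followed by continuation is that of Frank and Lenzmann [13]. We also use moving planes in integral form [14] and the sliding method [15]. Variations of level sets have been used for other nonlocal uniqueness problems in [16, 17]. The main new step is in section 2.4, where log-concavity of the force compensates for the missing log-concavity of the kernel.

### 2.1 Shape of the waves and a kernel inequality

In sections 2.1–2.4 we assume (H1) and $\kappa f'(0)<1$. Fix $\varepsilon>0$ and $\gamma<1$ such that $\kappa f'\le\gamma$ on $[0,\varepsilon]$. For $x,y>0$ let
$$K_\pm(x,y)=K(x-y)\pm K(x+y).$$
Then $K_-\ge0$, with strict inequality when $|x-y|<1$. The next two lemmas are proved in the appendix.

**Lemma 2.3.** *Every wave is strictly positive, decays exponentially, satisfies $\max U>\varepsilon$, and is even after a translation. For an even wave, $p=-U'$ is positive on $(0,\infty)$ and*
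$$p(x)=\int_0^\infty K_-(x,y)\,q(y)p(y)\,dy .\tag{2.1}$$

For $x,y>0$ define
$$A(x,y)=\frac{K(x)K(y)}{K(0)}-K(x+y),\qquad B(x,y)=K(x-y)-\frac{K(x)K(y)}{K(0)} .$$
Let $A_h$ and $B_h$ be the same expressions with $\Lambda_h$ in place of $K$.

**Lemma 2.4.**

1. *$B$, $B_h$ and $A_h$ are nonnegative, and $B,B_1>0$ when $|x-y|<1$.*
2. *$B_h(x,y)=x(2-y/h)$ for $x\le y\le h$.*
3. *If $\alpha=0$ or $\alpha\ge1/3$, then $A\ge0$.*

The inequality $A\ge0$ is the "new better than used" property of reliability theory [18]. It is weaker than log-concavity.

### 2.2 Uniqueness by sliding

**Lemma 2.5.** *If $\alpha=0$ or $\alpha\ge1/3$, there is at most one even wave.*

*Proof.* Suppose $U_1\ne U_2$ are even waves, and put
$$w_s=U_1-U_2(\cdot-s),\qquad \sigma_s=f(U_1)-f(U_2(\cdot-s)).$$
No $w_s$ vanishes identically. Moreover $w_s=K*\sigma_s$, and $\sigma_s$ has the sign of $w_s$.

We use a *tail principle*. Suppose $U_1$ and $U_2(\cdot-s)$ are at most $\varepsilon$ on $[R-1,\infty)$, and $w_s\ge0$ on $[R-1,R]$. Then $\sup_{x\ge R}(w_s)_-\le\gamma\sup_{x\ge R}(w_s)_-$, so $w_s\ge0$ on $[R,\infty)$. The same holds for the opposite sign and for the left tail.

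*Step 1: every $w_s$ takes both signs.* If $w_s\ge0$, the equation shows that its zero set is open, so $w_s>0$. The tail principle then gives $w_{s'}\ge0$ for $s'$ near $s$. Hence $\{s:w_s\ge0\}$ is open and closed. It is empty, because $w_s(s)<0$ for large $s$. The case $w_s\le0$ is the same.

*Step 2: a single sign change is stable.* Let $\mathcal S$ be the set of $s$ for which some $x_0\in\mathbb R$ satisfies $(x-x_0)w_s(x)\le0$ for all $x$. By Step 1, $x_0$ cannot tend to $\pm\infty$ along a convergent sequence in $\mathcal S$. So $\mathcal S$ is closed.

Let $s\in\mathcal S$, and shift coordinates so that $x_0=0$. Subtracting $K(x)w_s(0)/K(0)=0$ from the equation gives
$$w_s(x)=\int_0^\infty B(x,y)\sigma_s(y)\,dy-\int_0^\infty A(x,y)\sigma_s(-y)\,dy,\qquad x>0 .$$
Both terms are nonpositive by Lemma 2.4. If $w_s(x)=0$ at some $x>0$, then $\sigma_s$ vanishes near $x$. It follows that $w_s=0$ on $(0,\infty)$, contrary to Step 1.

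Thus $w_s<0$ on $(0,\infty)$, and likewise $w_s>0$ on $(-\infty,0)$. Also $w_s'(0)=\int K'(-y)\sigma_s(y)\,dy<0$. On any compact interval this pattern persists for nearby $s$, and the tail principle extends it to $\mathbb R$. So $\mathcal S$ is open.

*Step 3: the two ends.* For large $s$, the tail principle gives $w_s\ge0$ on $(-\infty,0]$ and $w_s\le0$ on $[s,\infty)$. In between, $w_s$ is decreasing, so $s\in\mathcal S$. Hence $\mathcal S=\mathbb R$. But for very negative $s$ we have $w_s(s)<0<w_s(0)$, so $s\notin\mathcal S$. ∎

### 2.3 The linearized equation

Fix an even wave. On $(0,\infty)$ put
$$\rho=f(U),\qquad d\nu=qp\,dx=-d\rho,$$
and write $\nu(x)=q(x)p(x)$ for the density. For even or odd $v\in L^2(q\,dx)$ write $v=p\phi$ on $(0,\infty)$, and abbreviate $\phi_x=\phi(x)$. Double integrals are taken over $(0,\infty)^2$ with respect to $d\nu(x)\,d\nu(y)$.

By (2.1), $\int_0^\infty qv^2\,dx=\iint K_-\phi_x^2$. Therefore
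$$\mathcal E(v)=\iint K_-(\phi_x-\phi_y)^2\qquad\text{for odd }v,\tag{2.2}$$
$$\mathcal E(v)=\iint\big[K_-(\phi_x^2+\phi_y^2)-2K_+\phi_x\phi_y\big]\qquad\text{for even }v.\tag{2.3}$$
Define
$$P=\iint\big[A(\phi_x+\phi_y)^2+B(\phi_x-\phi_y)^2\big],\qquad \ell=\int_0^\infty K\phi\,d\nu ,$$
and define $P_h,\ell_h$ in the same way from $\Lambda_h$. We have $A+B=K_-$ and $B-A=K_+-2K(x)K(y)/K(0)$. We use these identities first for $K$, and then for $\Lambda_1$ and $\Lambda_\alpha$ separately. For even $v$ this gives
$$\mathcal E(v)=P-\frac{4\ell^2}{K(0)},\tag{2.4}$$
$$\mathcal E(v)=P_1+P_\alpha-4\ell_1^2-\frac4\alpha\ell_\alpha^2\qquad(\alpha>0).\tag{2.5}$$

**Lemma 2.6.** *Suppose $\mathcal E(v)>0$ for all nonzero $v$ in some hyperplane of the even functions. Then $U$ is nondegenerate and has Morse index one. The assumption holds if $\alpha=0$ or $\alpha\ge1/3$.*

*Proof.* Let $v\in C_0$ solve $v=K*(qv)$. For large $x$ we have $\sup_{y\ge x}|v|\le\gamma\sup_{y\ge x-1}|v|$, and similarly on the left. So $v$ decays exponentially and lies in $L^2(q\,dx)$. Its even and odd parts solve the same equation. By (2.2), the odd part is a multiple of $U'$.

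The even function $v_0=p(|\cdot|)$ corresponds to $\phi=1$, so $\mathcal E(v_0)=-4\iint K(x+y)<0$. If the even part of $v$ were nonzero, it would span with $v_0$ a plane on which $\mathcal E\le0$. This plane meets the hyperplane nontrivially, which is a contradiction. The same facts give Morse index one.

Finally, let $A\ge0$. On the hyperplane $\ell=0$, equation (2.4) gives $\mathcal E(v)\ge\iint B(\phi_x-\phi_y)^2$. This vanishes only for constant $\phi$, and then $\ell=0$ forces $\phi=0$. ∎

### 2.4 Directions close to an axis

Now assume (H1)–(H3) and $0<\alpha\le1/3$. Here $A$ can be negative, so we work with (2.5). We must absorb $\ell_\alpha^2$ into $P_1+P_\alpha$ on the hyperplane $\ell_1=0$. This requires that $\nu$ is not too concentrated near the origin, which the next two lemmas ensure.

Replacing $U$ by $bU$ and $f$ by $bf(\cdot/b)$, with $b>0$, preserves the hypotheses. We may therefore assume $\nu((0,1))=1$. Then $\rho(0)\ge1$.

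**Lemma 2.7.** *The function $\nu(x)/x$ is nonincreasing.*

*Proof.* Consider $(\mathcal Tg)(x)=\int_0^\infty K_-(x,y)q(y)g(y)\,dy$ on $L^2((0,\infty),q\,dx)$. This operator is self-adjoint, and it is nonnegative because $\widehat K\ge0$. By (2.2), $\mathcal T\le1$ and $\ker(1-\mathcal T)$ is spanned by $p$. By the spectral theorem, the iterates $\mathcal T^jg_0$ of $g_0=x\mathbf 1_{(0,1)}$ converge to a positive multiple of $p$.

The convolution of two radial functions on $\mathbb R^3$ is
$$(F*G)(x)=\frac{2\pi}{x}\int_0^\infty yF(y)\int_{|x-y|}^{x+y}rG(r)\,dr\,dy .$$
With $F(y)=q(y)g(y)/y$ and $G(r)=-K'(r)/(2\pi r)$, the right side equals $(\mathcal Tg)(x)/x$.

The function $G$ is nonincreasing, and so is $q$ by (H2). A convolution of nonnegative, radially nonincreasing functions is again radially nonincreasing, as one sees by writing both as superpositions of indicators of balls. Hence $\mathcal T$ preserves the closed cone of $g\ge0$ with $g(x)/x$ nonincreasing. This cone contains $g_0$, so it contains $p$. Multiplying by $q$ proves the lemma. ∎

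We use two consequences of Lemma 2.7.

- **(a)** $\nu(x)\le2Nx$, where $2N=q(0)p'(0)$.
- **(b)** On any bounded interval, the $\nu$-average of a nondecreasing function is at most its average with respect to $x\,dx$.

Set
$$M(y)=\nu((0,y)),\qquad J(y)=\int_0^y\frac{(y-x)^2}{x}\,d\nu(x),\qquad H(s)=\frac32\log\frac1{1-s}-\frac s3 .$$

**Lemma 2.8.** *For $0<y\le\alpha$ we have $J(y)\le y\,H(M(y))$.*

*Proof.* Fix $y$, and put $M=M(y)$ and $S=y\sqrt{N/M}$. By (a), $S\ge1$. In the variable $t=x/y$, the restriction of $\nu$ to $(0,y)$ has mass $M$ and density at most $2MS^2t$. By the bathtub principle [19], every nonincreasing $g$ satisfies
$$\int_0^yg(x/y)\,d\nu(x)\le2MS^2\int_0^{1/S}g(t)\,t\,dt .\tag{2.6}$$
The inequality is reversed for nondecreasing $g$. Taking $g=(1-t)^2/t$ gives
$$J(y)\le yM\Big(2S-2+\frac2{3S}\Big)\le yM\Big(2S-\frac43\Big).\tag{2.7}$$

It remains to bound $S$. We do so by estimating $U(0)-U(y)$ from both sides. By (2.1),
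$$U(0)-U(y)=\int_0^\infty G(L)\,d\nu(L),\qquad G(L)=\int_0^yK_-(x,L)\,dx .$$
For $|x-L|\le h$ we have
$$\Lambda_h(x-L)-\Lambda_h(x+L)=2\min\{x,L\}-(x+L-h)_+ .$$
Put $\lambda=\frac4{3S}-\frac2{3S^2}\le\frac23$. We consider three ranges of $L$.

*Range $0<L\le y$.* With $t=L/y$,
$$G(L)=4yL-2L^2-\tfrac12(y+L-\alpha)_+^2\ge y^2\big(4t-\tfrac52t^2\big)\ge2y^2\psi(t).$$
Here $\psi(t)=2t-\frac43t^2$ for $t\le\frac34$, and $\psi(t)=\frac34$ for $t\ge\frac34$. The function $\psi$ is nondecreasing and is at least $2t-\frac43t^2$. So the reversed form of (2.6) gives $\int_0^yG\,d\nu\ge2\lambda y^2M$.

*Range $y<L\le\alpha$.* Here $G(L)=2y^2-\frac12(y+L-\alpha)_+^2\ge\frac32y^2\ge2\lambda y^2$.

*Range $\alpha<L<1$.* Here $G(L)\ge y^2-\frac12(y+L-1)_+^2$. By (b) and $y\le\alpha\le\frac13$, the $\nu$-average of the subtracted term is at most
$$\frac{y^3/6}{(1-\alpha^2)/2}\le\frac{y^2}{8}.$$
So the $\nu$-average of $G$ is at least $\frac78y^2\ge\lambda y^2$.

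Differentiating (1.4) twice gives
$$p'(0)=4\rho(0)-2\rho(\alpha)-2\rho(1)=2\big[2\nu((0,\alpha))+\nu((\alpha,1))\big].$$
The three ranges therefore yield $U(0)-U(y)\ge\frac12\lambda y^2p'(0)$. Multiplying by $q(0)$,
$$q(0)\big(U(0)-U(y)\big)\ge\lambda Ny^2=M\Big(\frac43S-\frac23\Big).\tag{2.8}$$

On the other hand, by (H3) the function $\log f$ lies below its tangent at $U(0)$. Since $\rho(y)=\rho(0)-M$ and $\rho(0)\ge1$,
$$q(0)\big(U(0)-U(y)\big)\le\rho(0)\log\frac{\rho(0)}{\rho(0)-M}=\sum_{j\ge1}\frac{M^j}{j\rho(0)^{j-1}}\le\log\frac1{1-M}.$$
Together with (2.8), this gives $MS\le\frac34\log\frac1{1-M}+\frac M2$. Inserting this into (2.7) proves the lemma. ∎

**Lemma 2.9.** *Assume (H1)–(H3) and $0<\alpha\le1/3$. Then $\mathcal E(v)>0$ for every even $v\ne0$ with $\ell_1=0$. Hence $U$ is nondegenerate and has Morse index one.*

*Proof.* Put
$$Z=\int_0^1(1-x)\,d\nu,\qquad \beta=B_1+B_\alpha,\qquad D(x,y)=\Lambda_\alpha(x)\Lambda_1(y)-\Lambda_\alpha(y)\Lambda_1(x).$$
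Since $\ell_1=0$,
$$Z\ell_\alpha=\iint\Lambda_\alpha(x)\Lambda_1(y)(\phi_x-\phi_y)=\iint_{x<y}D\,(\phi_x-\phi_y).$$
The Cauchy–Schwarz inequality gives
$$\frac4\alpha\ell_\alpha^2\le\frac{I}{Z^2}\iint\beta(\phi_x-\phi_y)^2,\qquad I=\frac2\alpha\iint_{x<y,\;D\ne0}\frac{D^2}{\beta}.$$
Because $A_1,A_\alpha\ge0$, equation (2.5) implies
$$\mathcal E(v)\ge\Big(1-\frac I{Z^2}\Big)\iint\beta(\phi_x-\phi_y)^2 .$$
The last integral vanishes only for constant $\phi$, which $\ell_1=0$ excludes. So it suffices to show $I<Z^2$.

For $x<y$, the function $D$ vanishes outside two regions. By Lemma 2.4,
$$\begin{aligned}
D&=(1-\alpha)(y-x), & \beta&\ge(3-\alpha)x &&\text{for }x<y\le\alpha,\\
D&=(\alpha-x)(1-y), & \beta&\ge(2-y)x &&\text{for }x<\alpha<y<1 .
\end{aligned}$$
Let $M_\alpha=M(\alpha)$ and $T=\int_\alpha^1(1-y)\,d\nu>0$. In the second region we use $\frac{1-y}{2-y}\le\frac{1-\alpha}{2-\alpha}$. Then Lemma 2.8 gives
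$$\begin{aligned}
I&\le\frac{2(1-\alpha)^2}{\alpha(3-\alpha)}\int_0^\alpha J\,d\nu+\frac{2(1-\alpha)}{\alpha(2-\alpha)}\,T\,J(\alpha)\\
&\le\frac{2(1-\alpha)^2}{3-\alpha}\int_0^{M_\alpha}H(s)\,ds+\frac{2(1-\alpha)}{2-\alpha}\,T\,H(M_\alpha).
\end{aligned}\tag{2.9}$$

Put $\mu=1-\frac23\alpha$. By (b), $Z\ge\mu M_\alpha+T$. Also $T\le(1-\alpha)(1-M_\alpha)\le\mu(1-M_\alpha)$. Thus $W=M_\alpha+T/\mu$ satisfies $W\le1$ and $Z\ge\mu W$.

Let $\zeta=M_\alpha/W\in(0,1)$, so that $T=\mu W(1-\zeta)$. Since $H$ is convex and $H(0)=0$, we have $H(Ws)\le WH(s)$. Hence (2.9) yields
$$\frac I{Z^2}\le\frac{2(1-\alpha)^2}{(3-\alpha)\mu^2}\int_0^\zeta H+\frac{1-\alpha}{(1-\alpha/2)\mu}\,(1-\zeta)H(\zeta).$$
The first coefficient is at most $\frac23$, because $\mu\ge1-\alpha$ and $(1-\frac\alpha3)\mu\ge1-\alpha$. The second is at most $(1-\alpha)/(1-\frac76\alpha)\le\frac{12}{11}$.

With $r=1-\zeta$, direct integration gives
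$$\int_0^1H=\frac43,\qquad \int_\zeta^1H=r\Big(H(\zeta)+\frac32-\frac r6\Big)\ge r\Big(H(\zeta)+\frac43\Big).$$
Using $H(\zeta)\le\frac32\log\frac1r$, we conclude that
$$\frac I{Z^2}\le\frac89+r\Big(\frac{14}{33}H(\zeta)-\frac89\Big)\le\frac89+\frac23\,r\Big(\log\frac1r-1\Big)\le\frac89+\frac2{3e^2}<1 .$$
The last assertion of the lemma follows from Lemma 2.6. ∎

### 2.5 Continuation to the Toda soliton

Write (1.4) as
$$U=\bar K*g(U),\qquad \bar K=K/\kappa,\qquad g=\Phi'/c^2 .$$
If $c_s<c<c_\infty$, then $g'(0)<1<g'(\infty)$.

The Toda force $g_1(u)=(e^u-1)/\sinh^21$ satisfies the same inequalities. For $\alpha=1$ it has the even wave [20]
$$U=\Lambda_1*\operatorname{sech}^2=\log\big(1+\sinh^21\,\operatorname{sech}^2x\big).\tag{2.10}$$
We join the given problem to this one by a path with two legs. On the first, $\alpha$ increases to $1$ and $g$ is fixed. On the second, $\alpha=1$ and the force is $(1-t)g+tg_1$ with $0\le t\le1$. All forces on the path satisfy (H1) and (H2).

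**Lemma 2.10.** *The even waves belonging to the points of this path form a compact subset of $C_0$. Limits of such waves are waves for the limiting parameter.*

*Proof.* In this proof $g$ and $\bar K$ denote the force and kernel at a point of the path. There are $\eta,C>0$ such that $g(u)\ge(1+\eta)u-C$ along the path. The number $\varepsilon$ of section 2.1 can also be chosen uniformly.

For $0<\delta\le1$ let $\varphi(x)=\cos\delta x$ for $|x|\le\pi/(2\delta)$, and $\varphi=0$ elsewhere. The kernel $\bar K$ is an even probability density on $[-1,1]$. Also $\varphi\ge\cos(\delta\,\cdot)$ within distance one of the support of $\varphi$. Hence $\bar K*\varphi\ge(\cos\delta)\varphi$.

Choose $\delta$ with $(1+\eta)\cos\delta>1$. Then
$$\int U\varphi\ge\cos\delta\int g(U)\varphi\ge\cos\delta\Big((1+\eta)\int U\varphi-C\int\varphi\Big).$$
This bounds $\int U\varphi$ and $\int g(U)\varphi$. It therefore bounds $U(0)\le\bar K(0)\int_{-1}^1g(U)$, and the equation then bounds $U$ in $C^2$.

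Take a sequence of even waves $U_j$ with convergent parameters. A subsequence converges locally uniformly to a solution $U$ of the limiting equation. The limit is even, nonincreasing on $(0,\infty)$, and has $U(0)\ge\varepsilon$. Its value $u_*$ at infinity satisfies $g(u_*)=u_*$.

Suppose $u_*>0$. Convexity and $g'(0)<1$ give $g'(u_*)>1+\eta'$ for some $\eta'>0$. Choose $\delta$ with $(1+\eta')\cos\delta>1$, and translate $\varphi$ so that its support lies in $(1,\infty)$. For large $j$ we have $g_j'(U_j)\ge1+\eta'$ on this support. Testing the equation for $p_j=-U_j'$ gives
$$\int p_j\varphi=\int g_j'(U_j)\,p_j\;\bar K_j*\varphi\ge(1+\eta')\cos\delta\int p_j\varphi ,$$
which is impossible. So $u_*=0$, and monotonicity makes the convergence uniform. ∎

*Proof of Theorem 2.1.* Let first $c_s<c<c_\infty$. By Lemmas 2.6 and 2.9, every wave on the path is nondegenerate. Hypothesis (H3) is needed only on the first leg, where it holds.

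Extend each force by $g(u)=g'(0)u$ for $u<0$. The map $U\mapsto U-\bar K*g(U)$ is $C^1$ on the even functions in $C_0$. Its derivative at a wave is
$$v\mapsto\big(v-g'(0)\bar K*v\big)-\bar K*\big((g'(U)-g'(0))v\big).$$
This is an invertible operator minus a compact one. It is injective by nondegeneracy, hence invertible.

The implicit function theorem therefore continues each even wave uniquely to nearby parameters. The continued solutions are nonzero. They are also nonnegative, because $\inf U\ge g'(0)\inf U$. By Lemma 2.10, the number of even waves is finite and constant along the path. At the endpoint it equals one, by (2.10) and Lemma 2.5.

Together with Lemmas 2.3, 2.6 and 2.9, this gives existence, part 2, nondegeneracy and the Morse index. The kernel in (1.3) is a $C^1$ function of $\theta$ with values in $L^1$. The implicit function theorem applied to (1.3) thus gives the $C^1$ dependence.

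Finally let $c\le c_s$ or $c\ge c_\infty$. Then $g(u)-u$ has one sign on $[0,\infty)$, so $\bar K*U-U$ has one sign for any wave $U$. The function
$$K_2(x)=\int_{|x|}^\infty(y-|x|)\bar K(y)\,dy$$
is nonnegative and compactly supported, and $K_2''=\bar K-\delta_0$. So $K_2*U\in C_0$ is convex or concave, and must vanish. This forces $U=0$, a contradiction. ∎

## 3 General Convex Potentials

We now drop (H2) and (H3). The threshold $1/3$ in Lemma 2.4 then separates uniqueness from non-uniqueness.

**Theorem 3.1.** *Let $\alpha=\min\{|\tan\theta|,|\cot\theta|\}$.*

1. *If $\alpha=0$ or $\alpha\ge1/3$, then for every potential satisfying (H1) and every $c>c_s$ there is at most one positive solitary wave up to translation. If it exists, it is nondegenerate.*
2. *If $0<\alpha<1/3$, then for every $c>0$ there is $\Phi\in C^\infty(\mathbb R)$, with $\Phi''>0$ and $c_s<c$, that has two distinct even unimodal solitary waves of speed $c$ and direction $\theta$.*

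Part 1 is contained in Lemmas 2.3, 2.5 and 2.6. For part 2 we first take a force with two jumps, and then smooth it. As in Amari's treatment of neural fields [21], a step nonlinearity reduces the problem to finite dimensions.

Let $\chi_l$ be the indicator function of $(-l,l)$. For $L=(L_1,L_2)$ with $L_1\ge L_2\ge0$ put
$$U_L=K*(\chi_{L_1}+\chi_{L_2}),\qquad \Theta(L)=\big(U_L(L_1),U_L(L_2)\big).$$
If $L_1>L_2>0$, then $U_L$ is $C^1$, even and nonincreasing on $(0,\infty)$, and $U_L'(L_i)<0$. It solves (1.4) for the force with unit jumps at the levels $0<\Theta_1(L)<\Theta_2(L)$.

**Lemma 3.2.** *If $0<\alpha<1/3$, there are two distinct points of $\{L_1>L_2>0\}$ at which $\Theta$ has the same value and an invertible Jacobian.*

*Proof.* With $\mathcal K(x)=\int_0^xK$ we have
$$\begin{aligned}
\Theta_1&=\mathcal K(2L_1)+\mathcal K(L_1+L_2)-\mathcal K(L_1-L_2),\\
\Theta_2&=\mathcal K(2L_2)+\mathcal K(L_1+L_2)+\mathcal K(L_1-L_2).
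\end{aligned}$$
Writing $s_\pm=K(L_1\pm L_2)$, the Jacobian is
$$\Theta'=\begin{pmatrix}2K(2L_1)+s_+-s_-&s_++s_-\\ s_++s_-&2K(2L_2)+s_+-s_-\end{pmatrix}.$$
Choose $l\in(0,\alpha)$ with $2\mathcal K(2l)=\mathcal K(2\alpha)$. Then
$$\det\Theta'(\alpha,0)=4\big(K(0)K(2\alpha)-K(\alpha)^2\big)=4\alpha(1-3\alpha)>0,$$
$$\det\Theta'(l,l)=8K(2l)\big(K(2l)-K(0)\big)<0 .$$

For $0\le y\le x\le\alpha$, the function $\Theta_1(x,y)$ increases in $y$ from $\mathcal K(2x)$ to $2\mathcal K(2x)$, with positive derivative. So the level set $\Theta_1=\mathcal K(2\alpha)$ contains a $C^1$ graph $y(x)$ from $(l,l)$ to $(\alpha,0)$, with $0<y(x)<x$ in between. Along this graph
$$\frac{d}{dx}\Theta_2(x,y(x))=-\frac{\det\Theta'}{s_++s_-}.$$
This derivative is positive at $x=l$ and negative at $x=\alpha$. Hence every value slightly below the maximum of $\Theta_2(x,y(x))$ is taken at least twice in $(l,\alpha)$. By Sard's theorem one such value is regular, and at its preimages $\det\Theta'\ne0$. ∎

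*Proof of Theorem 3.1, part 2.* Let $L$ be either of these two points, and let $(\tau_1,\tau_2)$ be the common value of $\Theta$. Let $X$ be the Banach space of even $C^1$ functions $V$ with $V,V'\in C_0$.

For $V$ in a small closed ball $\mathcal B\subset X$ around $U_L$, the set $\{V>\tau_i\}$ is an interval $(-\mathcal L_i(V),\mathcal L_i(V))$. Its endpoints depend continuously on $V$, and $V'$ is bounded away from zero near them. The map $F_0(V)=U_{\mathcal L(V)}$ is continuous and compact, and it fixes $U_L$.

We use the commutativity property of the fixed point index [22]. It states that the two compositions of a pair of continuous maps, one of them compact, have equal indices at corresponding isolated fixed points. Here the other composition is the planar $C^1$ map $R(L')=\mathcal L(U_{L'})$. Differentiating $U_{L'}(R_i(L'))=\tau_i$ at $L'=L$ gives
$$\mathrm{Id}-R'(L)=\operatorname{diag}\big(U_L'(L_1),U_L'(L_2)\big)^{-1}\,\Theta'(L),$$
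which is invertible. So $U_L$ is an isolated fixed point of $F_0$, of index $\pm1$.

The two profiles are different, since $\mathcal L(U_L)=L$. Shrink the two balls so that they are disjoint, avoid $0$, and contain no other fixed point of $F_0$.

Let $\omega$ be smooth and nondecreasing, with $\omega=0$ on $(-\infty,-1]$ and $\omega=1$ on $[1,\infty)$. For small $\delta>0$ put
$$h_\delta(u)=\omega\Big(\frac{u-\tau_1}{\delta}\Big)+\omega\Big(\frac{u-\tau_2}{\delta}\Big),\qquad F_\delta(V)=(1-\delta K*)^{-1}\big(K*h_\delta(V)\big).$$
For $V\in\mathcal B$, the functions $h_\delta(V)$ are uniformly bounded and supported in a fixed interval. Since $K''$ is a finite measure, $F_\delta$ is compact, and it is clearly continuous.

Moreover, $h_\delta(V)$ differs from $\chi_{\mathcal L_1(V)}+\chi_{\mathcal L_2(V)}$ only on a set of measure $O(\delta)$. Since $K'$ is bounded, $F_\delta\to F_0$ in $X$, uniformly on $\mathcal B$. By homotopy invariance of the index, $F_\delta$ has a fixed point in each of the two balls once $\delta$ is small.

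These fixed points are nonzero, and they are nonnegative by the Neumann series. They solve (1.4) with $f(u)=\delta u+h_\delta(u)$. The potential with $\Phi'=\kappa c^2f$ is smooth, and it satisfies $\Phi''>0$ and $c_s^2=\kappa\delta c^2<c^2$. Both waves are unimodal by Lemma 2.3. ∎

## 4 Conclusions

For convex and log-concave forces, the positive solitary waves of (1.1) form a single $C^1$ family, parametrized by speed and direction up to translation. For general strictly convex potentials, uniqueness depends on the direction and can fail arbitrarily close to an axis. Several questions remain open.

*Stability.* Nondegeneracy and Morse index one are statements about the profile equation. They do not by themselves give longitudinal or transverse stability of large waves.

*The hypotheses on the force.* The forces constructed in section 3 satisfy neither (H2) nor (H3). We have not determined whether one of these two conditions suffices for uniqueness near the axes.

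*Periodic waves and other lattices.* The identities of section 2.3 extend to kernels made of any finite number of tent functions, such as those of the triangular and cubic lattices. The estimate of section 2.4 is specific to two tents and to solitary waves.

## Appendix

*Proof of Lemma 2.3.* By (1.4), the zero set of $U$ is open, so $U>0$. If $\max U\le\varepsilon$, then $\max U\le\gamma\max U$, which is impossible.

For $\lambda\in\mathbb R$ and $x>0$ let $w_\lambda(x)=U(\lambda-x)-U(\lambda+x)$. Then
$$w_\lambda(x)=\int_0^\infty K_-(x,y)\,q_\lambda(y)\,w_\lambda(y)\,dy,\tag{A.1}$$
where $q_\lambda$ is a positive, uniformly bounded difference quotient of $f$. Let
$$E_\lambda=\{y>0:\ w_\lambda(y)<0,\ U(\lambda+y)>\varepsilon\}.$$
At points outside $E_\lambda$ where $w_\lambda<0$, we have $\kappa q_\lambda\le\gamma$. Hence
$$\sup(w_\lambda)_-\le(\gamma+C|E_\lambda|)\sup(w_\lambda)_- ,$$
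and $w_\lambda\ge0$ whenever $|E_\lambda|$ is small. This is the case for all large $\lambda$, because $E_\lambda$ is then empty.

Let $\lambda_0$ be the infimum of those $\lambda$ for which $w_{\lambda'}\ge0$ for all $\lambda'\ge\lambda$. It is finite, since $w_\lambda(-\lambda)=U(2\lambda)-U(0)<0$ for very negative $\lambda$.

If $w_{\lambda_0}\not\equiv0$, then (A.1) gives $w_{\lambda_0}>0$ on $(0,\infty)$. The sets $E_\lambda$ with $\lambda$ near $\lambda_0$ lie in a fixed bounded interval, so $|E_\lambda|\to0$ as $\lambda\to\lambda_0$. This contradicts the definition of $\lambda_0$. Thus $U$ is symmetric about $\lambda_0$ and nonincreasing to its right.

Translate so that $\lambda_0=0$. Differentiating (1.4) gives (2.1), and (2.1) shows that $p>0$ on $(0,\infty)$. Finally, $U(x)\le\gamma U(x-1)$ for large $x$, which gives exponential decay. ∎

*Proof of Lemma 2.4.* By symmetry let $x\le y$. Then
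$$K(y-x)\ge K(y)\ge K(x)K(y)/K(0).$$
The second inequality is strict if $y<1$. The first is strict if $y-x<1\le y$. The same argument applies to $\Lambda_h$.

Part 2 is a direct computation. So is $A_h=xy/h$ for $x+y\le h$, and for $x+y>h$ the inequality $A_h\ge0$ is trivial. This proves part 1, and also part 3 for $\alpha=0$.

Let $\alpha\ge1/3$. We may assume $x+y<1$. We have $K(x)=1+\alpha-2x$ on $[0,\alpha]$ and $K(x)=1-x$ on $[\alpha,1]$. Therefore
$$K(0)A(x,y)=\begin{cases}
4xy, & x+y\le\alpha,\\
4xy-(1+\alpha)(x+y-\alpha)\ \ge\ (3\alpha-1)(x+y-\alpha), & y\le\alpha\le x+y,\\
x(\alpha+2y-1)\ \ge\ (3\alpha-1)x, & x\le\alpha\le y,\\
xy+\alpha(x+y)-\alpha\ \ge\ (3\alpha-1)\alpha, & \alpha\le x .
\end{cases}$$
In the second line we used $(\alpha-x)(\alpha-y)\ge0$. All four expressions are nonnegative. ∎

## References

[1] C. Chong, P. G. Kevrekidis, G. Biondini, W. Reichel, Traveling and dispersive shock waves in a two-dimensional Fermi-Pasta-Ulam-Tsingou lattice, arXiv:2606.30353.

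[2] G. Friesecke, J. A. D. Wattis, Existence theorem for solitary waves on lattices, Comm. Math. Phys. 161 (1994).

[3] D. Smets, M. Willem, Solitary waves with prescribed speed on infinite lattices, J. Funct. Anal. 149 (1997).

[4] M. Herrmann, Unimodal wavetrains and solitons in convex Fermi–Pasta–Ulam chains, Proc. Roy. Soc. Edinburgh Sect. A 140 (2010).

[5] M. Herrmann, K. Matthies, J.-P. Meyer, Existence of traveling waves in infinite range FPUT lattices, arXiv:2601.23091.

[6] G. Friesecke, R. L. Pego, Solitary waves on FPU lattices I, Nonlinearity 12 (1999).

[7] M. Herrmann, K. Matthies, Uniqueness of solitary waves in the high-energy limit of FPU-type chains, arXiv:1611.03514.

[8] H. Duran, H. Xu, P. G. Kevrekidis, A. Vainchtein, Unstable dynamics of solitary traveling waves in a lattice with long-range interactions, Wave Motion 108 (2022).

[9] G. Friesecke, K. Matthies, Geometric solitary waves in a 2D mass-spring lattice, Discrete Contin. Dyn. Syst. Ser. B 3 (2003).

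[10] F. Chen, M. Herrmann, KdV-like solitary waves in two-dimensional FPU-lattices, arXiv:1703.10358.

[11] Y. Yamazaki, Linear asymptotic stability of line solitary waves in two-dimensional Fermi–Pasta–Ulam lattices, arXiv:2612.03489.

[12] S. Karlin, *Total Positivity*, Stanford University Press, 1968.

[13] R. L. Frank, E. Lenzmann, Uniqueness of non-linear ground states for fractional Laplacians in $\mathbb R$, Acta Math. 210 (2013).

[14] W. Chen, C. Li, B. Ou, Classification of solutions for an integral equation, Comm. Pure Appl. Math. 59 (2006).

[15] H. Berestycki, L. Nirenberg, On the method of moving planes and the sliding method, Bol. Soc. Brasil. Mat. 22 (1991).

[16] M. G. Delgadino, X. Yan, Y. Yao, Uniqueness and nonuniqueness of steady states of aggregation-diffusion equations, Comm. Pure Appl. Math. 75 (2022).

[17] Y. Jiang, X. Zeng, H. Zhou, Uniqueness and nondegeneracy of positive solutions for a class of fractional Schrödinger equations in $\mathbb R$, arXiv:2611.20376.

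[18] R. E. Barlow, F. Proschan, *Statistical Theory of Reliability and Life Testing*, Holt, Rinehart and Winston, 1975.

[19] E. H. Lieb, M. Loss, *Analysis*, 2nd ed., American Mathematical Society, 2001.

[20] M. Toda, Wave propagation in anharmonic lattices, J. Phys. Soc. Japan 23 (1967).

[21] S. Amari, Dynamics of pattern formation in lateral-inhibition type neural fields, Biol. Cybernet. 27 (1977).

[22] A. Granas, J. Dugundji, *Fixed Point Theory*, Springer, 2003.
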